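\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Mp}{M_{pl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Reheating via gravitational production of heavy particles in quintessence
or $\Lambda$CDM inflation: an optimal bound for arbitrary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a transition from inflation to kination cannot create heavy particles
gravitationally without creating many more quanta of the inflaton. For a conformally coupled
scalar of mass $m$ much larger than the inflationary Hubble rate $H_I$, the ratio of the two
numbers is at most $(2^8/3^7+o(1))(H_I/m)^4$, uniformly in the potential. The constant is
optimal, and we find it for every curvature coupling. Since the inflaton quanta are dark
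radiation, the reheating temperature obeys $T_R\le 3\times10^{-3}H_I^4/m^3$ in the conformal
case, at leading order in $H_I/m$. At this order, Planck-mass particles cannot reheat the
universe in the simple models for which they were proposed.
\end{abstract}

\section{Introduction}

In quintessence or $\Lambda$CDM inflation the inflaton does not oscillate. Inflation is followed
by kination, and the universe may be reheated by the particles that the expansion itself creates
\cite{ford,pv}. Haro and Arest\'e Sal\'o \cite{HA} tested this idea on simple potentials that are
continued by zero beyond the point where they vanish. For conformally coupled particles with
$m\sim\Mp$ they found $T_R\sim5$ GeV, $11$ MeV and $10^3$ GeV for the exponential, quadratic and
brane potentials. Their method gave no answer for the open string potential.

Later work showed that reheating by light particles generally leaves too many gravitons \cite{FT}.
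Heavy particles avoid this problem if they decay late \cite{HY2,HPA}, and nonconformal couplings
have also been used \cite{HA2}. For smooth transitions the production is exponentially small in
$m/H_I$, which restricts the mass in those models \cite{H23}. For sharp ones it is a power of
$H_I/m$ fixed by the regularity of the background \cite{CKR}. Hashiba and Yokoyama \cite{HY}
found that a transition faster than $1/m$ gives $\rho_\chi\sim10^{-3}H_I^4$ however large $m$ is.
They noted that scalar perturbations restrict the shape of such a cliff, but left open the
possibility of very steep potentials. Gravitons do not close it, because their energy density is
also of order $H_I^4$, up to a logarithm. All these results refer to a particular potential or
profile of the transition.

Here we give a bound that needs no such choice. The creation of a heavy pair requires the
background to vary at a frequency of at least $2m$. This variation also excites the inflaton,
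which feels it without gravitational suppression. It is known that inflaton fluctuations behave as
dark radiation \cite{FT,EGSSS}. What we add is an inequality between the two abundances. Let
$N_\chi$ be the comoving number density of heavy particles with curvature coupling $\xi$, let $n_k$
be the occupation number of the inflaton, and put
\begin{equation}\label{defS}
\cS=\frac1{2\pi^2}\int_0^\infty k^2\ln(1+n_k)\,dk,\qquad
\cE=\frac1{2\pi^2}\int_0^\infty k^3n_k\,dk .
\end{equation}
Thus $\cS$ is at most the comoving number density of inflaton quanta, and $\cE/a^4$ is their
energy density. We prove that, as $H_I/m\to0$,
\begin{equation}\label{main}
N_\chi\le\big(9C_\xi+o(1)\big)\Big(\frac{H_I}{m}\Big)^4\cS ,
\end{equation}
where
\begin{equation}\label{Cxi}
C_\xi=\max_{x\ge1}c_\xi(x),\qquad
c_\xi(x)=\frac{\sqrt{x^2-1}}{16\,x^9}\,\big(1-2(6\xi-1)x^2\big)^2 .
\end{equation}
In particular $C_{1/6}=2^8/3^9\simeq0.0130$ and $C_0\simeq0.142$. The error is uniform in the
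potential, which may contain steps or resonant ripples, and $n_k$ need not be small.

Three tools are taken from the literature. The first is the Zakharov--Faddeev trace formula
\cite{ZF}, which Ageeva and Stepanov \cite{AS} recently applied to scalar and tensor perturbations
in asymptotically static universes. The second is Berry's superadiabatic basis \cite{berry}. The
third is the representation of the production amplitude as a Fourier integral of the background,
used for heavy particles in \cite{CKL}.

In Section 2 we prove \eqref{main} and its optimality. Section 3 turns it into bounds on the
reheating temperature and on the mass, and Section 4 applies them to the potentials of \cite{HA}.

We set $\hbar=c=1$ and $\Mp=(8\pi G)^{-1/2}$. Dots and primes are derivatives with respect to
cosmic time $t$ and conformal time $\tau$. The notation $A\lesssim B$ or $A=O(B)$ means
$|A|\le KB$ with $K$ depending only on $\xi$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

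\section{Particle production in quintessence or $\Lambda$CDM inflation}

\subsection{The background}

We consider a flat universe driven by a canonical field $\varphi$ in Einstein gravity. As in
\cite{HA}, fluctuations are free fields on this background, they start in the vacuum, and their
occupation numbers are read off during kination. Define
\[
v=-\dot H=\frac{\dot\varphi^2}{2\Mp^2},\quad \epsilon=\frac v{H^2},\quad
z=\frac{a\dot\varphi}{H},\quad P=\frac{\dot z}{z},\quad \Pi=\dot P+HP .
\]
We make two assumptions.
\begin{enumerate}
\item[(A1)] $V\ge0$, $V_{\varphi\varphi}$ is locally square integrable, and $V=0$ for
$\varphi\ge\varphi_E$. The field moves with $\dot\varphi>0$ and reaches $\varphi_E$.
\item[(A2)] As $t\to-\infty$, $H$ tends to a finite value $H_I$, and $P$ and $\dot P$ stay bounded.
\end{enumerate}
No quantitative smoothness is required, so a kink or step rounded on any scale is allowed.
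We have $0<\epsilon\le3$ and $v_m\equiv\max v\le3H_I^2$. Moreover,
\begin{gather}
\dot\epsilon=2\epsilon(P-H),\qquad \dot v=2v\big(P-(1+\epsilon)H\big),\label{vdot}\\
\ddot v=2v\,(\Pi+2P^2+\ell),\qquad
\ell=-(5+6\epsilon)HP+(2+7\epsilon+3\epsilon^2)H^2.\label{vddot}
\end{gather}

Write $\|F\|^2=\int a^3|F|^2dt$. The Mukhanov--Sasaki potential is $U=z''/z=(aP)'+(aP)^2$, and it
is $O(\tau^{-2})$ at both ends, with a constant depending on the background. The cross term in
$U^2$ is a total derivative, so
\begin{equation}\label{Q}
Q^2\equiv\int U^2d\tau=\|\Pi\|^2+\|P^2\|^2 .
\end{equation}

We first show that $Q$ controls $H$ as well. Let $I=\|H^2\|^2$ and $J=\|\epsilon H^2\|^2$. The
functions $a^3H^3$ and $a^3\epsilon H^3$ vanish at both ends. Integrating their derivatives gives
\[
\int a^3\epsilon H^4dt=I,\qquad 2\int a^3P\epsilon H^3dt=3J-I .
\]
The first identity and the Cauchy--Schwarz inequality give $I\le J$. The second, with H\"older's
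inequality, then gives $J\le\|P^2\|^{1/2}J^{1/2}I^{1/4}\le\|P^2\|^{1/2}J^{3/4}$. Hence
$I\le J\le\|P^2\|^2$. With $Z=|\Pi|+P^2+H^2$ we obtain
\begin{equation}\label{Z}
\|Z\|\le3Q,\qquad |\dot v|\lesssim H^2(|P|+H),\qquad |\ddot v|\lesssim H^2Z .
\end{equation}

To reach the optimal constant we split $\ddot v=F_0+F_1$, with
\[
F_0=2v(\Pi+2D^2),\qquad F_1=2v(2P^2-2D^2+\ell),\qquad D=\max(|P|-22H_I,0).
\]
The function $P^2-D^2$ vanishes at $P=0$ and has slope at most $44H_I$ in $P$. Therefore
\begin{equation}\label{F1}
|F_1|\lesssim H_Iv(|P|+H),\qquad |\dot F_1|\lesssim H_IvZ .
\end{equation}
In $\|F_0\|^2$ we integrate by parts the term $4\dot PD^2=\frac43\partial_t(D^3\,{\rm sgn}P)$, using
$\partial_t\ln(a^3v^2)=4P-(1+4\epsilon)H$. This yields
\[
\tfrac14\|F_0\|^2\le\int a^3v^2\Big[\Pi^2+4D^4-\tfrac{16}3|P|D^3+\tfrac{52}3HD^3+4H|P|D^2\Big]dt .
\]
The second and third terms have a nonpositive sum. The last two vanish unless $|P|>22H_I$, and then
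their sum is at most $\frac{64}3H_I|P|^3\le P^4$. So
\begin{equation}\label{F0}
\|F_0\|\le2v_mQ .
\end{equation}

\subsection{Production of inflaton quanta}

The inflaton modes satisfy $w_k''+(k^2-U)w_k=0$. The solution that behaves as $e^{-ik\tau}$ in the
past becomes $\alpha^\varphi(k)e^{-ik\tau}+\beta^\varphi(k)e^{ik\tau}$ in the future, and
$|\alpha^\varphi|^2=1+|\beta^\varphi|^2=1+n_k$. We need the trace formula \cite{ZF,AS}
\begin{equation}\label{trace}
\cS=\frac{Q^2}{16\pi}.
\end{equation}
Our $U$ decays more slowly than is usually assumed, so we check that the formula still holds.

Since $U$ is integrable, $\alpha^\varphi$ is holomorphic for ${\rm Im}\,k>0$, continuous up to the
real axis except at $k=0$, and tends to $1$ at infinity. It has no zeros, because
$-\partial_\tau^2+U=(\partial_\tau-aP)^\dagger(\partial_\tau-aP)$ has no bound states. The kernel of
the Volterra equation for the Jost solutions is bounded by $\min(|\tau-\tau'|,1/|k|)\,|U(\tau')|$.
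With $U=O(\tau^{-2})$, this shows that $\alpha^\varphi$ grows at most as a power of $1/|k|$ at the
origin. The inner--outer factorization then gives, for some $c\ge0$,
\begin{equation}\label{poisson}
\ln\alpha^\varphi(i\kappa)=\frac\kappa\pi\int_0^\infty\frac{\ln(1+n_k)}{k^2+\kappa^2}\,dk-\frac c\kappa .
\end{equation}
On the other hand, $\alpha^\varphi(i\kappa)=\det(1+X)$, where $X=R^{1/2}UR^{1/2}$ and
$R=(-\partial_\tau^2+\kappa^2)^{-1}$ (the Jost--Pais formula, see \cite{simon}). With
$\widehat U(\Omega)=\int Ue^{-i\Omega\tau}d\tau$,
\[
{\rm tr}X=\frac1{2\kappa}\int U d\tau,\qquad
{\rm tr}X^2=\frac1{2\pi\kappa}\int\frac{|\widehat U(\Omega)|^2}{\Omega^2+4\kappa^2}\,d\Omega
=\frac{Q^2+o(1)}{4\kappa^3},
\]
and the higher traces sum to $O(Q^3\kappa^{-9/2})$. Hence
$\ln\alpha^\varphi(i\kappa)=\int Ud\tau/(2\kappa)-Q^2/(8\kappa^3)+o(\kappa^{-3})$.
We compare this with \eqref{poisson}, using monotone convergence twice. The constant $c$ enters
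only at order $\kappa^{-1}$. The order $\kappa^{-3}$ gives $\int_0^\infty k^2\ln(1+n_k)dk=\pi Q^2/8$,
which is \eqref{trace}.

Next we bound $\cS$ by the energy. For $n\ge0$ one has $\ln(1+n)\le xn+x-1-\ln x$ if $0<x\le1$, and
$\ln(1+n)\le xn$ if $x\ge1$. Taking $x=k/k_0$ gives $\cS\le\cE/k_0+k_0^3/(72\pi^2)$. With
$k_0^4=24\pi^2\cE$,
\begin{equation}\label{SE}
\cS\le\tfrac43(24\pi^2)^{-1/4}\,\cE^{3/4}\le0.34\,\cE^{3/4}.
\end{equation}

\subsection{Gravitational production of heavy massive particles}

In this subsection and the next we use units with $m=1$. We put $h=H_I/m$ and $\nu=6\xi-1$, and
assume that $h$ is smaller than a constant depending only on $\xi$. The modes of the heavy field obey
\[
u_k''+a^2(E^2-\nu v)u_k=0,\qquad E^2=1+2\nu H^2+k^2/a^2 .
\]

\paragraph{An exact first order system.}
Define $A,B$ by $u_k=(A+B)/\sqrt{2aE}$ and $u_k'=-i\sqrt{aE/2}\,(A-B)$. In terms of the Pauli
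matrices,
\[
\partial_t\binom AB=\big[-i(E-q)\sigma_z+(E\mu-d)\sigma_x-q\sigma_y\big]\binom AB,
\]
\[
\mu=\frac{H(1+2\nu H^2)}{2E^3},\qquad q=\frac{\nu v}{2E},\qquad d=\frac{\nu Hv}{E^2}.
\]
Let $\tanh2s=\mu$ and $\gamma=\cosh2s$, and substitute
$(A,B)^T=e^{s\sigma_y}(\alpha e^{-i\Theta},\beta e^{i\Theta})^T$ with $\dot\Theta=W$. We get
\begin{gather}
\dot\alpha=i\bar g\,e^{2i\Theta}\beta,\qquad \dot\beta=-ig\,e^{-2i\Theta}\alpha,\label{ab}\\
W=E/\gamma-\gamma(q-d\mu),\qquad g=\dot s+q+i\gamma(q\mu-d).\nonumber
\end{gather}
Initially $|\alpha|=1$ and $\beta=0$. Since $s\to0$ at both ends, the final value of $|\beta|^2$ is
the usual occupation number, and
\[
N_\chi=\frac1{2\pi^2}\|\beta(\infty)\|_k^2,\qquad \|X\|_k^2\equiv\int_0^\infty k^2|X|^2dk .
\]

Put $y=(1+k^2/a^2)^{-1/2}$, so that $\dot y=Hy(1-y^2)$. The coefficients $g$ and $yW$ are
holomorphic functions of $(y,H,v)$ near the set $|y|\le1$, $H=v=0$. We write $\cO_n$ for any such
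function that is a sum of terms divisible by $H^iv^j$ with $i+2j\ge n$. Then $|\cO_n|\lesssim H^n$,
and
\begin{equation}\label{rule}
\partial_t(y^l\cO_n)=y^l\big(\cO_{n+1}+\dot v\,\cO_{\max(n-2,0)}\big).
\end{equation}
From $s=y^3(H/4+\cO_3)$ and $q=\frac12\nu vy(1+\cO_2)$ we read off
\begin{equation}\label{Wg}
W=y^{-1}(1+y^2\cO_2),\qquad g=y\,\cO_2,\qquad \partial_vg=y\big[-\tfrac14(y^2-2\nu)+\cO_1\big].
\end{equation}

\paragraph{Reduction to a linear amplitude.}
The function $s$ depends only on $y$ and $H$, and $\partial_ys=O(H)$. So for real $k$ we have
$|g|\lesssim H\dot y+v$, and $\delta\equiv\int|g|dt\lesssim h$. By \eqref{ab},
$|\beta|\le\sinh\delta$, and $b=\beta\bar\alpha$ satisfies
\[
\dot b=-ig\,e^{-2i\Theta}(1+2|\beta|^2),\qquad |\beta|\le|b| .
\]
Let $L(t)=\int_{-\infty}^tg\,e^{-2i\Theta}dt'$ and $L_*=\sup_t|L|$. Then
$\sup|b|\le L_*+2\delta\sinh\delta\,\sup|b|$. Hence $\sup|b|\le2L_*$, and
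\[
|b(\infty)+iL(\infty)|\le8\delta L_*^2 .
\]
One integration by parts, with \eqref{rule} and \eqref{Z}, gives
\[
L_*\le\int|\partial_t(g/W)|\,dt\lesssim\int y^2H(|P|+H)\,d\ln a .
\]
Thus $k^{3/4}L_*$ is bounded by a convolution, in logarithmic variables, of $a^{3/4}H(|P|+H)$ with
the integrable kernel $e^{3u/4}/(1+e^{2u})$, where $u=\ln(k/a)$. Young's inequality in $L^4$ gives
$\int k^2L_*^4dk\lesssim\int a^3H^5(|P|+H)^4dt\lesssim h^5Q^2$. Therefore
\begin{equation}\label{nonlin}
\|b(\infty)+iL(\infty)\|_k\lesssim h^{7/2}Q .
\end{equation}

Write $T[S]=\int Se^{-2i\Theta}dt$. Integration by parts gives $T[S]=T[\partial_t(S/2iW)]$. In all
our uses of this identity the boundary terms vanish, because $y\to0$ in the past and $H,P\to0$ in
the future. Applying it twice to $L(\infty)=T[g]$, and using \eqref{rule} and \eqref{Wg}, we find
\[
L(\infty)=T\Big[\tfrac1{16}f(y)\,\ddot v+y^3\big(\ddot v\,\cO_1+\dot v^2\cO_0\big)
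+y^3\big(\dot v\,\cO_1+\cO_4\big)\Big],\qquad f(y)=y^3(y^2-2\nu).
\]
By \eqref{Z}, the middle term is $O(h^3|y|^3Z)$. A third integration by parts turns the last term into
$y^4(\ddot v\,\cO_1+\dot v^2\cO_0+\dot v\,\cO_2+\cO_5)$, which obeys the same bound. By \eqref{F1},
so does the part $f(y)F_1$ of the first term after one integration by parts. Consequently
\begin{equation}\label{decomp}
L(\infty)=\tfrac1{16}T[f(y)F_0]+T[S_1],\qquad |S_1|\lesssim h^3|y|^3Z .
\end{equation}
The function $S_1$ is holomorphic in the sector $|\arg k|\le\pi/4$, where $|y|\le1$, and the bound
holds throughout that sector.

\paragraph{The oscillatory integral.}
In a static universe the size of $T[S]$ would follow from Plancherel's theorem. The next lemma
replaces that theorem.

\begin{lemma}\label{lem}
{\rm(i)} If $S(k,t)$ is holomorphic for $|\arg k|\le\pi/4$ and satisfies $|S|\le|y|^3G(t)$ there,
then $\|T[S]\|_k\lesssim\|G\|$.

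{\rm(ii)} Let $F(t)$ be real and put $\Phi(\Omega)=\int a^{3/2}Fe^{-i\Omega t}dt$. Then
\[
\|T[f(y)F]\|_k^2=16\int_1^\infty c_\xi(x)|\Phi(2x)|^2dx+O(h^{1/2}\|F\|^2).
\]
\end{lemma}

\begin{proof}
It suffices to take compact support in $t$. The general case follows from (i) by taking limits.

By \eqref{Wg}, $W^2=1+k^2/a^2+\cO_2$, and the last term is real for real $y$. In the sector,
$|{\rm Im}\,y|\le\frac12|{\rm Im}\,k^2|/a^2$. Hence
${\rm Im}\,W^2=(1+O(h^2))\,{\rm Im}\,k^2/a^2$ and ${\rm Re}\,W\asymp|y|^{-1}$. It follows that
${\rm Im}\,W\le0$ for $-\pi/4\le\arg k\le0$. On the ray $k=\kappa e^{-i\pi/4}$, with
$\varkappa=\kappa/a$,
\[
\Gamma\equiv-2\,{\rm Im}\,W\asymp\frac{\varkappa^2}{1+\varkappa},\qquad |y|\asymp\frac1{1+\varkappa}.
\]
With $S^*(k,t)=\overline{S(\bar k,t)}$ we have
\begin{equation}\label{TT}
\|T[S]\|_k^2=2\,{\rm Re}\iint_{t'<t}dt\,dt'\int_0^\infty k^2S(k,t)S^*(k,t')\,
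e^{-2i\int_{t'}^tW}dk .
\end{equation}
The inner integrand decays as $|k|^{-4}$ in the lower half of the sector, so we may rotate the
contour to the ray. There the exponential has modulus $e^{-\int_{t'}^t\Gamma}$. Put
$\Sigma=|y|^3G$ and use
\[
2\Sigma(t)\Sigma(t')\le\Sigma(t)^2\frac{\Gamma(t')}{\Gamma(t)}+\Sigma(t')^2\frac{\Gamma(t)}{\Gamma(t')}.
\]
The integrals of $\Gamma(t')e^{-\int\Gamma}$ over $t'$ and of $\Gamma(t)e^{-\int\Gamma}$ over $t$ are
at most $1$. So \eqref{TT} is bounded by
\begin{equation}\label{schur}
2\int dt\int_0^\infty\frac{\kappa^2\Sigma^2}{\Gamma}\,d\kappa
\lesssim\|G\|^2\int_0^\infty\frac{d\varkappa}{(1+\varkappa)^5},
\end{equation}
which proves (i).

For (ii), we compare \eqref{TT} with the static expression obtained by setting $a=1$, $W=1/y$ and
replacing $F$ by $a^{3/2}F$. With $x=1/y$, that expression equals
$\int k^2f^2|\Phi(2x)|^2dk=16\int_1^\infty c_\xi(x)|\Phi(2x)|^2dx$. Let $\Delta=t-t'$. In a time $1/h$
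the scale factor changes at most by a factor $e$, so $\Gamma$ changes by a bounded factor.

For $\Delta>1/h$, this gives
\[
e^{-\int_{t'}^t\Gamma}\le e^{-\frac12\int_{t'}^t\Gamma}\,e^{-c\Gamma(t)/h}\,e^{-c\Gamma(t')/h}
\]
for some $c>0$. Repeating the proof of (i) inserts a factor $e^{-2c\Gamma/h}$ in the last integral of
\eqref{schur}. This region therefore contributes $O(h^{1/2}\|F\|^2)$, both in \eqref{TT} and in the
static expression.

For $\Delta\le1/h$, we integrate over $\varkappa=\kappa/a(t')$. On the ray,
$|\partial_t(1/y)|\lesssim h\Gamma$ and $|W-1/y|\lesssim h^2$. The two phases thus differ by
$O(h\Delta(1+\Gamma\Delta))$, and both exponentials have modulus at most $e^{-c\Gamma\Delta}$. The
prefactors differ by $O(h\Delta|y|^6)$. As kernels acting on $a^{3/2}F$, the two expressions
differ by at most a constant times
\[
h\Delta\int_0^\infty\frac{\varkappa^2}{(1+\varkappa)^6}\,e^{-c'\Delta\varkappa^2/(1+\varkappa)}d\varkappa
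\lesssim\frac{h\Delta}{(1+\Delta)^{3/2}} .
\]
The integral of this bound over $0<\Delta\le1/h$ is $O(h^{1/2})$. Young's inequality completes the
proof.
\end{proof}

By Plancherel's theorem the main term in (ii) is at most $8\pi C_\xi\|F\|^2$. Combining
\eqref{F0}, \eqref{nonlin}, \eqref{decomp} and the lemma gives
\[
\|\beta(\infty)\|_k\le\tfrac1{16}\sqrt{8\pi C_\xi}\,\big(1+O(h^{1/2})\big)\,2v_mQ+O(h^3Q).
\]
We now use $Q^2=16\pi\cS$ and restore the mass.

\begin{theorem}\label{thm}
For each $\xi$ there are constants $h_0>0$ and $K$ such that every background satisfying
{\rm(A1)} and {\rm(A2)} with $h=H_I/m\le h_0$ obeys
\begin{equation}\label{Y}
N_\chi\le Y\,\cS,\qquad
Y=\Big[\sqrt{C_\xi}\;\frac{v_m}{m^2}\,\big(1+K\sqrt h\,\big)+Kh^3\Big]^2 .
\end{equation}
In particular, $N_\chi\le9C_\xi\big(1+O(\sqrt h)\big)h^4\,\cS$ and
$N_\chi\le0.34\,Y\,\cE^{3/4}$.
\end{theorem}

\subsection{Optimality of the bound}

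Any smooth function $0<\epsilon(t)\le3$ determines a model through $\partial_t(1/H)=\epsilon$,
$\dot\varphi=\sqrt{2\epsilon}\,\Mp H$ and $V=(3-\epsilon)\Mp^2H^2$. We take
\[
\epsilon(t)=\epsilon_1(t)\,\theta(ht),\qquad H(-\infty)=h,\qquad a(0)=1 .
\]
Here $\epsilon_1$ equals a small constant $\epsilon_0$ for $t\le0$, equals $3$ for $t\ge2t_1$, and does
not depend on $h$. The smooth function $0<\theta\le1$ equals $1$ on $[-1,\infty)$ and $e^{u/4}$ for
$u\le-2$. Both assumptions hold, and $\tilde h\equiv H(0)=h(1+O(\epsilon_0))$.

Let $h\to0$ with $\epsilon_1$ fixed. Outside $[0,2t_1]$ we have $Z\lesssim H^2$, and that region
contributes only $O(h^3)$ to $Q^2$. Inside it, $a\to1$ and $H/\tilde h\to1$. Writing
$\psi=\sqrt{\epsilon_1}$, we obtain
\[
Q^2\to\int(\ddot\psi/\psi)^2dt,\qquad v_m/\tilde h^2\to3,\qquad
a^{3/2}F_0/\tilde h^2\to\ddot\epsilon_1\ \text{ in }L^2 .
\]
The estimates \eqref{nonlin}, \eqref{decomp} and Lemma \ref{lem}(ii) are two-sided, and
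$|\beta|=|b|(1+O(h^2))$. Hence
\begin{equation}\label{limit}
\frac{N_\chi}{\tilde h^4}\to\frac1{32\pi^2}\int_1^\infty c_\xi(x)
\Big|\int\ddot\epsilon_1e^{-2ixt}dt\Big|^2dx .
\end{equation}

\paragraph{The constant.}
Let $x_*$ maximize $c_\xi$, and put $\Omega=2x_*$. Choose
\[
\epsilon_1=3e^{-2\eta},\qquad \eta=\eta_0(t/t_1)+t_1^{-1}\varrho(t/t_1)(1+\cos\Omega t).
\]
The smooth function $\eta_0$ decreases from $\frac12\ln(3/\epsilon_0)$ to $0$ on $[0,1]$ and is constant
on either side, and $\varrho\ge0$ is a smooth bump supported in $[1,2]$. As $t_1\to\infty$, both
$\ddot\psi/\psi$ and $\ddot\epsilon_1/6$ equal $\Omega^2t_1^{-1}\varrho\cos\Omega t$, up to errors of
order $t_1^{-3/2}$ in $L^2$. This main term has norm of order $t_1^{-1/2}$, and its Fourier transform
concentrates at $\pm\Omega$. The right side of \eqref{limit} is therefore asymptotic to
\[
\frac1{32\pi^2}\,C_\xi\,\frac\pi2\,36\,Q^2=9C_\xi\,\cS .
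\]
So $C_\xi$ cannot be lowered in \eqref{Y}. Letting $\epsilon_0\to0$ afterwards shows that $9C_\xi$
cannot be lowered in \eqref{main}.

\paragraph{The power of $H_I/m$ in the energy bound.}
Keep one profile $\epsilon_1$ fixed, and let constants depend on it. The Fourier transform in
\eqref{limit} is entire and not identically zero, so $N_\chi\ge c\,h^4$. We claim that $\cE$ stays
bounded as $h\to0$.

For $k\ge1$, the $L^1$ norms of $U$, $U'$ and $U''$ are bounded uniformly in $h$. Two integrations
by parts in the Volterra representation of $\beta^\varphi$ give $n_k\lesssim k^{-6}$.

For $k\le1$, put $\tau=0$ at $t=0$. The norm of $(k^{1/2}w_k,\,k^{-1/2}(w_k'-aPw_k))$ grows at a rate
at most $|aP|$. Outside the profile, $|aP|\lesssim h/(1+h|\tau|)$. Moreover, as $h|\tau|\to\infty$,
the product $|\tau|aP$ tends to $9/8$ in the past and to $1/2$ in the future. Since
$9/8+1/2<7/4$, the growth over $|\tau|\le4t_1/k$ is $O((1+h/k)^{7/4})$. On the remaining range,
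$|aP|/k$ and $\int|U|d\tau/k$ are bounded, so the further growth is bounded. Thus
$n_k\lesssim(1+h/k)^{7/2}$, and the claim follows.

These models satisfy $N_\chi\ge c\,h^4\cE^{3/4}$, so the power of $H_I/m$ in the energy bound of
Theorem \ref{thm} is also optimal.

\section{Calculation of the bound on the reheating temperature}

We adopt the usual scenario \cite{HY,HPA,H23}. The heavy particles decay when they are
nonrelativistic, their products thermalize, and they are the only source of the plasma. The
inflaton stays massless and decoupled. We assume nothing about the decay rate, and the decay may
occur before or after the end of kination. Let $T_R$ be the temperature at the start of the
adiabatic radiation era, and $g_R$ the number of relativistic degrees of freedom at that time.

Each decay gives the plasma an energy $m$, and the pressure of the plasma is nonnegative. Its
energy density therefore satisfies $\rho_ra^3\le mN_\chi$ at all times. The inflaton quanta have
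$\rho_{\delta\varphi}=\cE/a^4$. The scale factor cancels when we apply Theorem \ref{thm}:
\begin{equation}\label{rho}
\rho_r\le0.34\,mY\rho_{\delta\varphi}^{3/4}.
\end{equation}
For $T_R$ above neutrino decoupling, entropy conservation turns a limit $\Delta N_{\rm eff}$ on dark
radiation into
\[
\frac{\rho_{\delta\varphi}}{\rho_r}\le\frac7{43}\Big(\frac{g_R}{10.75}\Big)^{1/3}\Delta N_{\rm eff}.
\]
We insert this and $\rho_r=\pi^2g_RT_R^4/30$ in \eqref{rho}. The number $g_R$ drops out, and
\begin{equation}\label{TR}
T_R\le0.34\Big(\frac{30}{10.75\,\pi^2}\Big)^{1/4}\Big(\frac{7\,\Delta N_{\rm eff}}{43}\Big)^{3/4}Ym
\le0.064\,\Delta N_{\rm eff}^{3/4}\,Ym .
\end{equation}
Including the gravitons would only strengthen this bound.

\medskip
\noindent{\bf Remark:} The modes $k<k_1$ that are still outside the Hubble radius when kination ends
should not be counted as radiation. Inequality \eqref{SE} holds for the other modes separately.
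The omitted part of $\cS$ is of order $k_1^3$ times a logarithm, while
$\cS\ge\int a^3H^4dt/16\pi$. It is thus suppressed by the cube of the ratio of $aH$ at the end and at
the beginning of kination, and we neglect it.
\medskip

From now on we keep only the leading term $Y=C_\xi v_m^2/m^4$, since $h\le10^{-3}$ in the
applications. We have not computed $K$, so the numbers below are leading order values. For
conformal coupling and $\Delta N_{\rm eff}\le0.3$ \cite{planck},
\begin{equation}\label{TRnum}
T_R\le3.4\times10^{-4}\,\frac{v_m^2}{m^3},\qquad\text{and hence}\qquad
T_R\le3.0\times10^{-3}\,\frac{H_I^4}{m^3}.
\end{equation}
Nucleosynthesis requires $T_R\ge4$ MeV \cite{hannestad}, which gives
\begin{equation}\label{mass}
m\le2.0\times10^{17}\ {\rm GeV}\,\Big(\frac{H_I}{10^{13}\,{\rm GeV}}\Big)^{4/3}.
\end{equation}
If $H_I$ is the Hubble rate probed by the microwave background, the limit $r<0.036$ \cite{bk} gives
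$H_I<4.7\times10^{13}$ GeV. Then $m<1.6\times10^{18}$ GeV, which is below $\Mp$ for every potential.
For minimal coupling, the bounds \eqref{TRnum} are multiplied by $11$ and the bound \eqref{mass}
by $2.2$.

\section{Application to some simple $\Lambda$CDM inflation potentials}

The quantity $v_m$ can be bounded without solving for the background. At the maximum of $v$ one has
$\ddot\varphi=0$, so $3H\dot\varphi=-V_\varphi$, that is, $6v(\Mp^2v+V)=V_\varphi^2$. Hence
\begin{equation}\label{vm}
v_m\le\sup_\varphi\ \min\Big(\frac{V_\varphi^2}{6V},\ \frac{|V_\varphi|}{\sqrt6\,\Mp}\Big).
\end{equation}
We consider the four potentials found viable in \cite{HA}, with $\xi=1/6$. We use the normalizations
given there, with power spectrum $\mathcal P=2\times10^{-9}$ and $0.968\le n_s\le0.974$. The quadratic
and open string potentials are flattened at field values preceding the observable e-folds, so that
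(A2) holds with $H_I<10^{-4}\Mp$.

\subsection{Exponential SUSY Inflation (ESI)}

Here $V=\lambda\Mp^4(1-e^{\varphi/\Mp})$ for $\varphi<0$, and
$\lambda=3\pi^2\mathcal P(1-n_s)^2\le6.1\times10^{-11}$. If the kink at $\varphi=0$ is exact, $U$ contains
a delta function. Then $n_k$ falls only as $k^{-2}$, and $\cE$ is infinite. For any rounding that
does not increase $\max|V_\varphi|$, equation \eqref{vm} gives
$v_m\le\lambda\Mp^2/\sqrt6\le2.5\times10^{-11}\Mp^2$. Therefore
\[
T_R\le0.52\ {\rm keV}\,(\Mp/m)^3,
\]
to be compared with $5$ GeV in \cite{HA}.

\subsection{Power Law Inflation (PLI)}

For $V=\lambda\Mp^2\varphi^2$ one has $\lambda=\frac34\pi^2\mathcal P(1-n_s)^2\le1.52\times10^{-11}$ and
$v_m\le\frac23\lambda\Mp^2$. This gives $T_R\le0.1\ {\rm keV}\,(\Mp/m)^3$, to be compared with $11$ MeV.

\subsection{Open String Tachyonic Inflation (OSTI)}

Now $V=\lambda\Mp^2\varphi^2l(\varphi)$ with $l=\ln(\varphi_0^2/\varphi^2)$. The second derivative diverges
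logarithmically at $\varphi=0$, which stopped the calculation in \cite{HA}. It is square integrable,
so Theorem \ref{thm} applies. We use the first entry of \eqref{vm} for $|\varphi|\ge\Mp$ and the second
for $|\varphi|\le\Mp$, and obtain $v_m\le\sqrt{2/3}\,\lambda\,l(\Mp)\Mp^2$.

At the pivot scale, $\lambda l_*\le1.52\times10^{-11}$ and $l(\Mp)=l_*+\ln(8/(1-n_s))$. In the regime
$l_*\ge6$ we have $l(\Mp)\le2l_*$, so $v_m\le2.5\times10^{-11}\Mp^2$. Again
$T_R\le0.52\ {\rm keV}\,(\Mp/m)^3$.

\subsection{Brane Inflation (BI)}

The potential is $V=\lambda\Mp^4(1-x^{-p})$ with $x=-\varphi/(\mu_0\Mp)$, and the range retained in
\cite{HA} is $\mu_0\ll1$, $p>17$. The kink at $x=1$ must be rounded as for ESI. At the pivot scale,
\[
x_*^{p+2}=\frac{2p(p+1)}{\mu_0^2(1-n_s)}\ge2\times10^4,\qquad
r=\frac{4p(1-n_s)}{(p+1)x_*^p}\le2\times10^{-5}.
\]
Thus $v_m\le3H_I^2\simeq\frac32\pi^2\mathcal Pr\Mp^2\le6\times10^{-13}\Mp^2$. We find
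$T_R\le0.3\ {\rm eV}\,(\Mp/m)^3$, to be compared with $10^3$ GeV.

\section{Discussion}

We have compared the heavy particles and the inflaton quanta created by the same transition to
kination. The conclusions are the following.
\begin{enumerate}
\item The number of heavy particles is at most $(9C_\xi+o(1))(H_I/m)^4$ times the number of inflaton
quanta, uniformly over the potentials satisfying (A1) and (A2). In the sharper form \eqref{main},
the constant is optimal for every $\xi$.
\item The reheating temperature is bounded by a constant times $H_I^4/m^3$, for every decay rate.
Making the transition sharper cannot evade this bound, so the window left open by graviton
constraints closes at large mass.
\item For the four potentials retained in \cite{HA}, Planck-mass particles give $T_R<1$ keV at leading
order. This is more than three orders of magnitude below what nucleosynthesis requires.
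\end{enumerate}

These results concern one canonical inflaton and linear perturbations. The bound on $T_R$ can be
avoided if the inflaton quanta decay into the plasma or if the plasma has another source, although
Theorem \ref{thm} itself does not depend on the later thermal history. We have shown that the power of
$H_I/m$ in \eqref{rho} is optimal, but we do not claim the same for its numerical coefficient.
Masses $m\lesssim H_I$ lie outside the theorem.

\end{document}
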